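\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cTm}{\overline{\mathcal{T}}}
\newcommand{\normal}{\mathcal{N}}
\newcommand{\al}{\alpha}
\newcommand{\Ld}{L^{\dagger}}
\newcommand{\ld}{l^{\dagger}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{A Short Proof of the Convergence Rates for\\
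Learning Linear Operators from Noisy Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the main theorem of de Hoop,
Kovachki, Nelsen, and Stuart on Bayesian learning of a possibly unbounded linear
operator with known eigenvectors. The proof controls bias, variance, and posterior
spread together through the mean of one scalar shrinkage factor, which is estimated
with the inequality $1\leq(1-z)^2+2z$. Every conclusion of the theorem is recovered:
the bound for a fixed truth with its little-$o$ term and the uniform bound over
Sobolev balls, for posterior samples and the posterior mean, in all three regimes of
distribution shift. The original hypothesis on negative moments of the design turns
out to be unnecessary. The corresponding lower bound follows in a few more lines.
\end{abstract}

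\section{Introduction}\label{sec:intro}
Operator learning seeks to recover a map between function spaces from examples of its
action. A basic model in which the statistical cost of this task can be computed
sharply was analyzed by de Hoop, Kovachki, Nelsen, and Stuart \cite{dKNS}. Let $H$ be
a real separable Hilbert space with a known orthonormal basis
$\{\varphi_j\}_{j\in\N}$. Let $\Ld$ be a self-adjoint operator with
$\Ld\varphi_j=\ld_j\varphi_j$, where the eigenvalues $\ld=\{\ld_j\}$ are unknown and
need not be bounded.

\paragraph{Main Problem.}
\emph{From $N$ independent inputs $x_n\sim\nu$ and their images in Gaussian white
noise of level $\gamma>0$,
\begin{equation}\label{eqn:model}
y_n=\Ld x_n+\gamma\xi_n\,,\qquad n\in\{1,\ldots,N\}\,,
\end{equation}
predict $\Ld x$ for a new input $x$ drawn from a possibly different distribution
$\nu'$.}

\medskip
The main theorem of \cite{dKNS}, Theorem 3.3 there, bounds the expected prediction
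error of the posterior under a Gaussian prior on the eigenvalues. Theorem 1.3 there is
its specialization to Gaussian $\nu$. We reprove both, guided by the question:
\begin{center}
\emph{How little must be known about the random design to obtain these rates?}
\end{center}

\subsection{Key ideas}\label{sec:ideas}
The proof in \cite[Appendix A.1]{dKNS} writes the error as three random series and
estimates each on two ranges of indices. At low frequencies it invokes a hypothesis on
negative moments of the empirical variances $N^{-1}\sum_n\ip{\varphi_j}{x_n}^2$. The
six resulting sums are evaluated by two lemmas on series asymptotics, whose proofs
rest on \cite{KVZ}. For Gaussian design, the hypothesis is then checked with inverse
chi-square moments. Two observations make most of this unnecessary.

\subsubsection{One factor controls the whole error}
Let $r_j\in(0,1]$ be the ratio of posterior to prior variance for the $j$th
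eigenvalue. All three contributions to the error in this coordinate are bounded by
multiples of $r_j$. The squared bias is actually proportional to $r_j^2$. Giving up
the square affects its rate only when that rate is $N^{-1}$ or faster, and the total
error never decays faster than $N^{-1}$. So only $\E r_j$ has to be estimated.

\subsubsection{A variance replaces the negative moments}
The factor has the form $r=(1+aZ)^{-1}$, where $a>0$ is deterministic and $Z\geq0$ is
a sample average with mean one. The estimate $r\leq(aZ)^{-1}$ is what leads to
negative moments. Multiplying $1\leq(1-Z)^2+2Z$ by $r$ gives instead
\begin{equation}\label{eqn:key}
\E r\leq\Var[Z]+2/a\,.
\end{equation}
The variance is $O(N^{-1})$, so it is harmless for the same reason as above.

\subsection{Main result}\label{sec:main}
For $s\in\R$, let $\cH^s$ be the space of real sequences with
$\norm{v}_{\cH^s}^2\defeq\sum_jj^{2s}v_j^2<\infty$. We first state the Gaussian case,
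which is \cite[Thm.~1.3]{dKNS}. The general result is Theorem~\ref{thm:upper}.

\begin{theorem}[Gaussian design]\label{thm:gauss}
Let $\ld\in\cH^s$ and $\nu=\normal(0,\Lambda)$, where $\Lambda$ is positive-definite
and $\ip{\varphi_j}{\Lambda\varphi_j}=\Theta(j^{-2\al})$ with $\al>1/2$. Give the
eigenvalues the prior $\bigotimes_j\normal(0,\sigma_j^2)$, where
$0<\sigma_j^2=\Theta(j^{-2p})$, and let $l^{(N)}$ be a draw from the posterior. If
$0\leq\al'<\al+1/2$ and $\min\{\al,\al'\}+\min\{p-1/2,s\}>0$, then, averaging over
both the data and the draw,
\begin{equation}\label{eqn:gauss}
\E\sum_{j=1}^\infty j^{-2\al'}\abs{\ld_j-l_j^{(N)}}^2
=O\Bigl(N^{-\frac{\al'+\min\{p-1/2,\,s\}}{\al+p}}\Bigr)
\quad\text{as}\quad N\to\infty\,.
\end{equation}
\end{theorem}

\subsection{Example}\label{sec:example}
The shorter argument also covers more designs. Suppose that each experiment excites
each mode with probability one half. That is, $x=\sum_jj^{-\al}\zeta_j\varphi_j$,
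where the independent $\zeta_j$ equal $0$, $\sqrt2$, and $-\sqrt2$ with probabilities
$1/2$, $1/4$, and $1/4$. Each empirical variance vanishes with probability $2^{-N}$.
Its negative moments are therefore infinite for every $N$, and
\cite[Thm.~3.3]{dKNS} does not apply. Theorem~\ref{thm:upper} applies because
$\E\zeta_j^4=2$.

\subsection{Related work}\label{sec:related}
\paragraph{Linear operator learning.}
The model, the posterior formulas, the error decomposition, and the rates in this
paper all come from \cite{dKNS}. That theory is surveyed in \cite{KLS} and is adapted
in \cite{HNT} to high probability bounds for linear quantities of interest. Other work
treats bounded Fourier multipliers in an agnostic setting \cite{ST}, non-diagonal
operators with error measured in Sobolev operator norms \cite{CLS,CS}, and nonlinear
operators under compactly supported design \cite{RZ}. These results concern different
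estimators or losses. The original proof is the only earlier proof of
\cite[Thm.~3.3]{dKNS} that we know of.

\paragraph{Bayesian nonparametric statistics.}
Knapik, van der Vaart, and van Zanten \cite{KVZ} analyze the sequence model with
deterministic coefficients. Two devices in our last step are taken from
\cite[sect.~8]{KVZ}: cutting a series at the index where prior and data balance, and
obtaining a little-$o$ by dominated convergence. The cases needed here take a few
lines, and we prove them directly.

\paragraph{Ridge regression and reciprocal moments.}
Mourtada and Rosasco \cite{MR} give an elementary analysis of ridge regression with
random design by means of exchangeability. They too discard one shrinkage factor in
the variance and accept a bias bound that saturates early. Their theorem assumes
bounded covariates, which excludes Gaussian design. Bounds on reciprocal moments in
terms of a mean and a variance are classical \cite{Pittenger,Wooff}, and
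\eqref{eqn:key} is not a new inequality. A sharper one follows by taking
$f(z)=az/(1+az)$ in the result recalled in \cite[Thm.~1.1]{Agnew}. What we add is the
observation that this crude bound suffices for the entire theorem.

\subsection{Contributions}\label{sec:contributions}
This paper makes three contributions:
\begin{enumerate}[label=(C\arabic*)]
\item we prove \cite[Thms.~1.3 and 3.3]{dKNS} in full from one scalar estimate,
without quoting any lemma from \cite{dKNS} or \cite{KVZ};
\item we remove the negative moment hypothesis and weaken the remaining conditions on
the design to a bound on the kurtosis of its coordinates;
\item we obtain the lower bound \cite[Thm.~3.4]{dKNS} from the same formulas, without
the auxiliary vanishing factor $\tau_N$ in its statement.
\end{enumerate}

\subsection{Outline}
Section~\ref{sec:setup} computes the posterior and defines the errors.
Section~\ref{sec:rates} states the general results, and Section~\ref{sec:conclusion}
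concludes. The theorems are proved in Appendix~\ref{app:proofs}.
Appendix~\ref{app:lemma} checks that the design hypothesis of \cite{dKNS} implies
ours.

\section{Setup}\label{sec:setup}
We fix notation in Section~\ref{sec:prelim} and describe the estimators in
Section~\ref{sec:bayes}.

\subsection{Preliminaries}\label{sec:prelim}
\paragraph{Probability.}
The training distribution $\nu$ is a centered Borel probability measure on $H$ with
trace-class covariance $\Lambda$. The test distribution $\nu'$ is centered and has
bounded covariance $\Lambda'$; it may live on a space larger than $H$. Put
\[
\vartheta_j^2\defeq\ip{\varphi_j}{\Lambda\varphi_j}\quad\text{and}\quad
\vartheta_j'^2\defeq\ip{\varphi_j}{\Lambda'\varphi_j}\,.
\]
The prior is $\bigotimes_j\normal(0,\sigma_j^2)$. As in \cite[sect.~2.2.2]{dKNS}, both
$\Lambda$ and the prior covariance are positive-definite, so $\vartheta_j>0$ and
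$\sigma_j>0$ for every $j$.

\paragraph{Notation.}
We write $a\wedge b\defeq\min\{a,b\}$. The relation $a\lesssim b$ means $a\leq Cb$
with $C$ independent of $j$, $N$, and $\ld$, and $a\simeq b$ means
$a\lesssim b\lesssim a$. The symbols $O$, $o$, $\Omega$, and $\Theta$ have their usual
asymptotic meanings. Expectations pass through nonnegative series by Tonelli's
theorem.

\subsection{Bayesian inference}\label{sec:bayes}
\subsubsection{Posterior characterization}
Let $X\defeq(x_1,\ldots,x_N)$ and $g_{jn}\defeq\ip{\varphi_j}{x_n}$. In coordinates,
\eqref{eqn:model} reads
\begin{equation}\label{eqn:sequence}
y_{jn}=g_{jn}\ld_j+\gamma\xi_{jn}\,,\qquad j\in\N\,,\quad n\in\{1,\ldots,N\}\,,
\end{equation}
where the $\xi_{jn}$ are i.i.d.\ $\normal(0,1)$ and independent of $X$. Define the
\emph{shrinkage factor} $r_j$ by
\begin{equation}\label{eqn:r}
r_j\defeq\frac1{1+a_jZ_j}\,,\quad\text{where}\quad
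a_j\defeq\frac{N\sigma_j^2\vartheta_j^2}{\gamma^2}\quad\text{and}\quad
Z_j\defeq\frac1N\sum_{n=1}^N\frac{g_{jn}^2}{\vartheta_j^2}\,.
\end{equation}
Given $X$, the prior and the likelihood both factor over $j$. The posterior density of
the $j$th eigenvalue at $l\in\R$ is proportional to
$\exp(-l^2/(2\sigma_j^2)-\sum_n(y_{jn}-g_{jn}l)^2/(2\gamma^2))$. Reading off the
coefficients of $l^2$ and $l$ gives the following.

\begin{fact}[posterior]\label{fact:posterior}
The posterior is $\bigotimes_j\normal(\bar l_j^{(N)},\sigma_j^2r_j)$, where
$\bar l_j^{(N)}=\gamma^{-2}\sigma_j^2r_j\sum_{n=1}^Ng_{jn}y_{jn}$.
\end{fact}

\subsubsection{Test error}
An operator $L$ with $L\varphi_j=l_j\varphi_j$ has squared $L^2_{\nu'}(H;H)$ norm
$\E^{x\sim\nu'}\norm{Lx}^2=\sum_j\vartheta_j'^2l_j^2$. The two prediction errors
studied in \cite{dKNS} thus take the following form.

\begin{definition}[test errors]\label{def:errors}
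Let $l^{(N)}$ be a draw from the posterior. The test errors of this draw and of the
posterior mean are
\[
\cT_N(\ld)\defeq\E\sum_{j=1}^\infty\vartheta_j'^2\abs{\ld_j-l_j^{(N)}}^2
\quad\text{and}\quad
\cTm_N(\ld)\defeq\E\sum_{j=1}^\infty\vartheta_j'^2\abs{\ld_j-\bar l_j^{(N)}}^2\,,
\]
where $\E$ averages over the design, the noise, and the draw.
\end{definition}

\section{Convergence rates}\label{sec:rates}
The hypotheses are collected in Section~\ref{sec:assumptions} and the bounds in
Section~\ref{sec:bounds}.

\subsection{Main assumptions}\label{sec:assumptions}
The smoothness conditions are those of \cite[Assumption~3.1]{dKNS}.

\begin{assumption}[smoothness]\label{assump:smooth}
There are $s,p\in\R$, $\al>1/2$, and $\al'\geq0$ such that:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item \textup{(\textsf{truth})} the data obey \eqref{eqn:sequence} with $\ld\in\cH^s$;
\item\label{item:prior} \textup{(\textsf{prior})} $\sigma_j^2=\Theta(j^{-2p})$ as
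$j\to\infty$;
\item\label{item:data} \textup{(\textsf{inputs})} $\vartheta_j^2=\Theta(j^{-2\al})$
and $\vartheta_j'^2=\Theta(j^{-2\al'})$ as $j\to\infty$;
\item\label{item:range} \textup{(\textsf{range})} $(\al\wedge\al')+s>0$ and
$(\al\wedge\al')+p>1/2$.
\end{enumerate}
\end{assumption}

We need only one further property of the design.

\begin{assumption}[bounded kurtosis]\label{assump:kurtosis}
There is $\kappa<\infty$ such that
$\E^{x\sim\nu}\ip{\varphi_j}{x}^4\leq\kappa\vartheta_j^4$ for all $j\in\N$.
\end{assumption}

This is weaker than \cite[Assumption~3.2]{dKNS}, which has two parts. The first asks
that the normalized Karhunen--Lo\`eve coefficients of $\nu$ be independent with
uniformly bounded fourth moments. That part alone implies
Assumption~\ref{assump:kurtosis}, by Lemma~\ref{lem:kurtosis}. The second asks that
$\limsup_{N\to\infty}\E[Z_j^{-4}]\lesssim1$ for all $j$. We do not use it.

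\subsection{Expectation bounds}\label{sec:bounds}
Following \cite{dKNS}, set
\begin{equation}\label{eqn:rho}
J_N\defeq\bigl\lfloor N^{\frac1{2(\al+p)}}\bigr\rfloor\quad\text{and}\quad
\rho_N\defeq
\begin{cases}
N^{-\frac{\al'+p-1/2}{\al+p}}\,,&\text{if }\al'<\al+1/2\,,\\
N^{-1}\log N\,,&\text{if }\al'=\al+1/2\,,\\
N^{-1}\,,&\text{if }\al'>\al+1/2\,.
\end{cases}
\end{equation}
The next result has the conclusions of \cite[Thm.~3.3]{dKNS} under the weaker design
hypothesis.

\begin{theorem}[expectation: upper bound]\label{thm:upper}
Under Assumptions~\ref{assump:smooth} and~\ref{assump:kurtosis}, each fixed
$\ld\in\cH^s$ satisfies
\begin{equation}\label{eqn:fixed}
\cT_N(\ld)=O(\rho_N)+o\bigl(N^{-\frac{\al'+s}{\al+p}}\bigr)
\quad\text{as}\quad N\to\infty\,.
\end{equation}
Moreover, for every $R>0$,
\begin{equation}\label{eqn:uniform}
\sup_{\norm{\ld}_{\cH^s}\leq R}\cT_N(\ld)
=O\bigl(\rho_N+N^{-\frac{\al'+s}{\al+p}}\bigr)\quad\text{as}\quad N\to\infty\,.
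\end{equation}
The same two bounds are true with $\cTm_N$ in place of $\cT_N$.
\end{theorem}

The term $\rho_N$ comes from the prior variances and the other term from the truth.
The following lower bound, which plays no part in the proof of
Theorem~\ref{thm:upper}, confirms that our crude estimates lose nothing in the uniform
rate.

\begin{theorem}[expectation: lower bound]\label{thm:lower}
Under Assumptions~\ref{assump:smooth} and~\ref{assump:kurtosis}, there is $N_0$,
independent of $\ld$, such that
\begin{equation}\label{eqn:lower}
\cT_N(\ld)\geq\cTm_N(\ld)\gtrsim\rho_N+\sum_{j>J_N}j^{-2\al'}\abs{\ld_j}^2
\quad\text{for all}\quad N\geq N_0\,.
\end{equation}
\end{theorem}

As in \cite{dKNS}, sharpness of \eqref{eqn:uniform} follows by giving $\ld$ the single
nonzero entry $R(J_N+1)^{-s}$ at index $J_N+1$.

\section{Conclusion}\label{sec:conclusion}
The expected error of Bayesian eigenvalue learning is controlled by the means of the
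shrinkage factors, and the variance of a sample average is enough to bound these
means. We close with two comments on scope.

\paragraph{The diagonal setting.}
The proof of Theorem~\ref{thm:upper} uses Assumption~\ref{assump:kurtosis} only to
ensure $\Var[Z_j]\lesssim j^{2(\al+p)}/N$. Hence that theorem persists if the kurtosis
of the $j$th coordinate grows as fast as $j^{2(\al+p)}$. The separate results of
\cite{dKNS} on regularly varying eigenvalues, high probability bounds, and the
generalization gap are not revisited here.

\paragraph{Beyond diagonal operators.}
The argument depends on the shrinkage factors being scalars. Without a known
eigenbasis they become resolvents of an empirical covariance operator, and we make no
claim about that case.

\appendix
\section{Proofs of main results}\label{app:proofs}
The theorems are proved in the order in which they were stated.

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
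A centered Gaussian variable has kurtosis $3$, so Assumption~\ref{assump:kurtosis}
holds. Apply Theorem~\ref{thm:upper}, proved next, with $\vartheta_j'^2=j^{-2\al'}$.
In the first case of \eqref{eqn:rho}, the slower of the two rates in
\eqref{eqn:fixed} is the one in \eqref{eqn:gauss}.
\end{proof}

\subsection{Proofs for Section~\ref{sec:bounds}}
Write $u\defeq2(\al+p)>1$ and $t_j\defeq j^u/N$, so that $t_j\leq1$ exactly when
$j\leq J_N$. The quantities in \eqref{eqn:r} satisfy
\begin{equation}\label{eqn:basic}
1/a_j\simeq t_j\quad\text{and}\quad\E(1-Z_j)^2\leq\kappa/N
\quad\text{for all}\quad j,N\in\N\,.
\end{equation}
The first relation follows from \ref{item:prior}, \ref{item:data}, and
$\sigma_j\vartheta_j>0$. The second holds because $Z_j$ is an average of $N$ i.i.d.\
variables with mean one and second moment at most $\kappa$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\emph{Step 1: reduction to $\E r_j$.}
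Insert \eqref{eqn:sequence} into Fact~\ref{fact:posterior}. Since $r_ja_jZ_j=1-r_j$,
\[
\bar l_j^{(N)}-\ld_j=-r_j\ld_j+\gamma^{-1}\sigma_j^2r_j\sum_{n=1}^Ng_{jn}\xi_{jn}\,.
\]
Given $X$, the last term is centered with variance
$\sigma_j^2r_j^2a_jZ_j=\sigma_j^2r_j(1-r_j)$. Therefore
\begin{equation}\label{eqn:exact}
\cTm_N(\ld)=\sum_{j=1}^\infty\vartheta_j'^2
\E\bigl[r_j^2\abs{\ld_j}^2+\sigma_j^2r_j(1-r_j)\bigr]\,.
\end{equation}
For $\cT_N(\ld)$, the posterior variance $\sigma_j^2r_j$ is added inside the brackets.
As $0<r_j\leq1$,
\begin{equation}\label{eqn:reduction}
\cTm_N(\ld)\leq\cT_N(\ld)\leq
\sum_{j=1}^\infty\vartheta_j'^2\bigl(\abs{\ld_j}^2+2\sigma_j^2\bigr)\E r_j\,.
\end{equation}

\emph{Step 2: the bound on $\E r_j$.}
Multiply $1\leq1+Z_j^2=(1-Z_j)^2+2Z_j$ by $r_j$, and use $r_j\leq1$ and
$r_jZ_j\leq1/a_j$. By \eqref{eqn:basic} and $1/N\leq t_j$,
\[
\E r_j\leq\E(1-Z_j)^2+2/a_j\lesssim t_j\,.
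\]
Also $\E r_j\leq1$. Hence \eqref{eqn:reduction} gives
\begin{equation}\label{eqn:deterministic}
\cT_N(\ld)\lesssim\sum_{j=1}^\infty j^{-2(\al'+p)}(1\wedge t_j)
+\sum_{j=1}^\infty j^{-2\al'}\abs{\ld_j}^2(1\wedge t_j)\,.
\end{equation}

\emph{Step 3: summation.}
The first series in \eqref{eqn:deterministic} equals
\begin{equation}\label{eqn:powers}
\frac1N\sum_{j\leq J_N}j^{2(\al-\al')}+\sum_{j>J_N}j^{-2(\al'+p)}\,.
\end{equation}
The finite sum has order $J_N^{2(\al-\al')+1}$, $\log J_N$, or $1$ in the three cases
of \eqref{eqn:rho}, so the first term is $\Theta(\rho_N)$. Since $\al'+p>1/2$, the
second term has order $N^{-(\al'+p-1/2)/(\al+p)}$. This equals $\rho_N$ in the first
case and is at most $N^{-1}$ in the other two. Thus \eqref{eqn:powers} is $O(\rho_N)$.

For the second series, let $\beta\defeq(\al'+s)/(\al+p)$, which is positive by
\ref{item:range}, and let $b\defeq\beta\wedge1$. Then
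$j^{-2\al'}=j^{2s}j^{-u\beta}\leq j^{2s}j^{-ub}=j^{2s}(Nt_j)^{-b}$, and so
\begin{equation}\label{eqn:truth}
\sum_{j=1}^\infty j^{-2\al'}\abs{\ld_j}^2(1\wedge t_j)
\leq N^{-b}\sum_{j=1}^\infty j^{2s}\abs{\ld_j}^2\bigl(t_j^{-b}\wedge t_j^{1-b}\bigr)
\leq N^{-b}\norm{\ld}_{\cH^s}^2\,,
\end{equation}
because $t^{-b}\wedge t^{1-b}\leq1$ for all $t>0$. If $\beta\geq1$, then
$N^{-b}=N^{-1}=O(\rho_N)$, and both \eqref{eqn:fixed} and \eqref{eqn:uniform} follow.
If $\beta<1$, then $b=\beta$ and \eqref{eqn:truth} gives \eqref{eqn:uniform}. In this
case $t_j^{1-b}\to0$ as $N\to\infty$ for each $j$. For fixed $\ld$, the middle sum in
\eqref{eqn:truth} therefore tends to zero by dominated convergence, which gives
\eqref{eqn:fixed}. The bounds for $\cTm_N$ follow from $\cTm_N\leq\cT_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $N\geq8\kappa$. For each $j$, Chebyshev's inequality and \eqref{eqn:basic} show
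that $\abs{Z_j-1}\leq1/2$ with probability at least $1/2$. On this event
$a_jZ_j\simeq1/t_j$, so $r_j\simeq1\wedge t_j$ and $1-r_j\simeq1\wedge t_j^{-1}$.
Choose $j_0$ such that $\vartheta_j'^2\gtrsim j^{-2\al'}$ for $j\geq j_0$. In
\eqref{eqn:exact}, keep the second term for $j_0\leq j\leq J_N$ and the first term for
$j>J_N$. Once $J_N\geq j_0$, this yields
\[
\cTm_N(\ld)\gtrsim\frac1N\sum_{j_0\leq j\leq J_N}j^{2(\al-\al')}
+\sum_{j>J_N}j^{-2\al'}\abs{\ld_j}^2\,.
\]
The first term is $\Theta(\rho_N)$, just as in \eqref{eqn:powers}.
\end{proof}

\section{Supporting lemma}\label{app:lemma}
This standard computation, a version of which appears in
\cite[Appendix A.3]{dKNS}, shows that every design admitted by
\cite[Thm.~3.3]{dKNS} is admitted by Theorem~\ref{thm:upper}.

\begin{lemma}[independent coefficients: kurtosis]\label{lem:kurtosis}
Let $x=\sum_k\lambda_k\zeta_k\phi_k\sim\nu$, where $\{\phi_k\}$ is an orthonormal
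basis of $H$ and the $\zeta_k$ are independent with mean zero, variance one, and
$M\defeq\sup_k\E\zeta_k^4<\infty$. Then Assumption~\ref{assump:kurtosis} holds with
$\kappa=\max\{M,3\}$.
\end{lemma}

\begin{proof}
Fix $j$ and put $c_k\defeq\lambda_k\ip{\varphi_j}{\phi_k}$, so that
$\sum_kc_k^2=\vartheta_j^2$. For every $K\in\N$, independence gives
\[
\E\Bigl(\sum_{k\leq K}c_k\zeta_k\Bigr)^4
=\sum_{k\leq K}c_k^4\E\zeta_k^4
+3\sum_{\substack{k,k'\leq K\\k\neq k'}}c_k^2c_{k'}^2
\leq\kappa\vartheta_j^4\,.
\]
The partial sums converge almost surely to $\ip{\varphi_j}{x}$, and Fatou's lemma
finishes the proof.
\end{proof}

\end{document}
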